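# A short proof that the two-quantifier theory of the hyperdegrees below Kleene's $\mathcal O$ is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that the $\Sigma_2$ theory of the hyperdegrees below $\mathcal O$, in the language $\{\le,\vee,0,1\}$, is decidable. We give a short proof from textbook facts. For the initial segment theorem, we write each forcing condition into the real being built, in a way that the current requirement cannot detect. For the extension theorem, we create all the required joins at once, using one compactness lemma about $\omega$-models.

## 1. Introduction

Let $\mathcal D$ be the hyperdegrees below that of $\mathcal O$, in the language $\{\le,\vee,0,1\}$. A *usl* is an upper semilattice with least element $0$ and greatest element $1\neq0$. Embeddings and substructures respect $\vee,0,1$. A finite usl is a lattice. A usl $V\supseteq U$ is an *almost end extension* of $U$ if $U\setminus\{1\}$ is downward closed in $V$.

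We reprove the following three results of Barnes [1].

**Main Theorem.** *The $\Sigma_2$ theory of $\mathcal D$ is decidable.*

**Theorem A.** *Every finite usl $L$ has an embedding into $\mathcal D$ under which the image of $L\setminus\{1\}$ is downward closed.*

**Theorem B.** *If $V$ is a finite almost end extension of $U$, then every embedding of $U$ into $\mathcal D$ extends to $V$.*

### Previous work

Jockusch and Slaman [8] decided the $\Sigma_2$ theory of the upper semilattice of Turing degrees. Kjos-Hanssen and Shore [11] realized every sublattice of a hyperarithmetic lattice as an initial segment of the hyperdegrees. Barnes decided the $\Sigma_2$ theory of the upper semilattice of all hyperdegrees [2], and then that of $\mathcal D$ [1]. His is the only earlier proof of the Main Theorem that I know. Comparisons below are with its arXiv version.

For Theorem A, Barnes combines [11] with the coding method of Lerman and Shore [13]. He uses lattice tables with meet interpolants, homogeneity interpolants and reserved coding elements, together with uniform trees and a ramified forcing language. Each fusion and splitting argument must avoid the coding elements.

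For Theorem B, he reduces algebraically to free extensions and one-generator extensions. The former use hyperarithmetic Cohen forcing. The latter use a further reduction from [8] and a bounded version of the extended Posner–Robinson theorem of [2]. That theorem has two cases, each with a transfinite analysis of forcing, and needs a separate argument to preserve $\omega_1^{\rm CK}$.

### What is new

The contribution is the proof, which has three main simplifications.

1. **Coding is separated from forcing** (Lemma 6). We reserve half the coordinates, meet a requirement on the other half, and then write the chosen condition on the reserved half. No other lemma has to protect the coding.
2. **Conditions are self-embeddings of one compact space.** No uniform trees or forcing language are needed for Theorem A. The lattice representation needs only one interpolation property, which we prove directly (Lemma 1).
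3. **One compactness lemma gives both genericity and cone avoidance** (Lemma 9). All joins are created simultaneously. Theorem B then needs no algebraic decomposition, ranked forcing relation, or separate preservation of $\omega_1^{\rm CK}$.

No initial segment, lattice representation or Posner–Robinson theorem is assumed.

Several ideas are borrowed. Hyperarithmetic fusion is due to Gandy and Sacks [5], and our splitting argument descends from [11, 12]. Lemma 1 adapts the constructions of Jónsson [9] and Pudlák [14], whose usefulness for initial segments was observed by Kjos-Hanssen [10]. Recovering a construction from its result goes back to Friedberg [3].

The forcing in Section 4 is a variant of Kumabe–Slaman forcing [17]. Compactness arguments for meeting its dense sets over models appear in [2, 7, 15]. Barnes [1] already makes one real generic over several $\omega$-models by forgetting side conditions.

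### Background

"Hyp" means hyperarithmetic, or $\Delta^1_1$. We use the following standard facts; see [16].

**(H1)** The $\Pi^1_1$ relations are closed under number quantifiers and universal real quantifiers, and can be uniformized in a number variable. Every $\Pi^1_1$ set of integers is recursive in $\mathcal O$. A total number-valued function with $\Pi^1_1$ graph is hyp. Hyp sets of reals have recursive Borel codes. If $\{Y\}$ is $\Sigma^1_1(X)$, then $Y\le_h X$.

Fix a uniformly $\Pi^1_1$ list $\Psi_e$ of all partial functions $2^\omega\times\omega\to2$ with $\Pi^1_1$ graph. An *index* of a hyp real is an $e$ such that the real equals $\Psi_e(\emptyset,\cdot)$. A $\Pi^1_1$ property of hyp reals is a $\Pi^1_1$ property of their indices.

**(H2)** For each recursive ordinal $\xi$, the well-orders of type $\xi$ form a hyp set. A $\Sigma^1_1$ set of well-orders contains only orders of type less than $\omega_1^{\rm CK}$.

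**(H3)** If $\omega_1^X=\omega_1^{\rm CK}$ and $Y\le_h X$, then $Y\le_T X^{(\xi)}$ for a recursive $\xi$. Hence $Y=\Psi_e(X,\cdot)$ for some everywhere defined $\Psi_e$.

**(H4)** (Spector) If $C<_h\mathcal O$, then $\mathcal O^C\le_h\mathcal O$.

Section 4 also uses the reflection and forcing theorems of set theory.

## 2. Deduction of the Main Theorem

This step is the usual one. It suffices to decide sentences $\psi=\forall\bar x\,\exists\bar y\,\varphi(\bar x,\bar y)$ with $\varphi$ quantifier-free. We claim that $\mathcal D\models\psi$ if and only if:

> $(\dagger)$ For every usl $U$ and generating tuple $\bar u$ of length $|\bar x|$, there is an almost end extension $V$ of $U$, generated by $\bar u$ and a tuple $\bar v$ of length $|\bar y|$, with $V\models\varphi(\bar u,\bar v)$.

A usl with $n$ generators has at most $2^n+1$ elements, so $(\dagger)$ is decidable.

Suppose $(\dagger)$ holds. Given a tuple in $\mathcal D$, let $U$ be the usl it generates. Theorem B embeds the corresponding $V$ into $\mathcal D$ over $U$, which supplies witnesses for $\psi$.

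Conversely, suppose $\mathcal D\models\psi$. Given $U$ and $\bar u$, embed $U$ by Theorem A and choose witnesses $\bar v$ in $\mathcal D$. The usl generated by $\bar u,\bar v$ is an almost end extension of $U$. ∎

## 3. Proof of Theorem A

### 3.1. Representing the lattice

An *$L$-space* is a set with equivalence relations $\equiv_x$ for $x\in L$, such that $\equiv_1$ is equality and any two points $\alpha,\beta$ have an *agreement* $d(\alpha,\beta)\in L$ satisfying
$$\alpha\equiv_x\beta\iff x\le d(\alpha,\beta).$$
An *embedding* of $L$-spaces is a map preserving $d$.

**Lemma 1.** *Let $A$ be a finite $L$-space. Let $\alpha\ne\beta$ and $\gamma\ne\delta$ be points of $A$, and let $z\in L$ satisfy $z\wedge d(\alpha,\beta)\le d(\gamma,\delta)$. Then $A$ is a subspace of a finite $L$-space $B$ that admits embeddings $f_1,f_2,f_3:A\to B$ with*
$$\gamma=f_1\alpha,\qquad f_1\beta\equiv_z f_2\alpha,\qquad f_2\beta\equiv_z f_3\alpha,\qquad f_3\beta\equiv_z\delta. \tag{1}$$

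*Proof.* When gluing spaces, let $\equiv_x$ be the equivalence relation generated by the relations $\equiv_x$ on the pieces. Gluing two $L$-spaces at one point $j$ gives an $L$-space containing both as subspaces: points $p,q$ on opposite sides have agreement $d(p,j)\wedge d(j,q)$.

Put $w=z\wedge d(\alpha,\beta)$. Glue to $A$, at $\beta$, a space $\{\beta,\beta'\}$ with $d(\beta,\beta')=z$, where $\beta'=\beta$ if $z=1$. In the resulting space $A'$ we have $d(\alpha,\beta')=w$.

Form a necklace $B$ of four beads. Three are copies of $A'$, with ends $\alpha,\beta'$, glued end to end. The fourth is $A$, whose ends $\gamma,\delta$ are glued to the first and last ends of this chain. The three new copies of $A$ satisfy (1).

Omitting one copy of $A'$ leaves an open chain of three beads, which is an $L$-space by one-point gluing. Restoring the omitted bead creates no new equivalences between points of this chain. Indeed, that bead connects its ends modulo $x$ only when $x\le w$, and then the other three beads already connect them.

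Any two points of $B$ lie in such an open chain, as does any one bead. So $B$ is an $L$-space and each bead is a subspace. ∎

Let $\Theta_0=\{\theta_u:u\in L\}$, where $\theta_u\equiv_x\theta_v$ means that $u=v$ or $x\le u\wedge v$. This is an $L$-space, and
$$d(\theta_1,\theta_x)=x. \tag{2}$$
Applying Lemma 1 finitely often at each step gives a recursive sequence of finite $L$-spaces $\Theta_0\subseteq\Theta_1\subseteq\cdots$ with the following property. Whenever $\alpha,\beta,\gamma,\delta\in\Theta_m$ and $z\in L$ satisfy the hypotheses of Lemma 1, there are embeddings $\Theta_m\to\Theta_{m+1}$ satisfying (1).

Let $K=\prod_m\Theta_m$, a compact space, with $\equiv_x$ defined coordinatewise. A *node* $\sigma$ is a finite initial segment of a point of $K$, and $[\sigma]$ is the set of points extending it. Since the $\Theta_m$ increase, for $a,c\in K$ both $\sigma^\frown a$ and
$$c\oplus a=(c(0),a(0),c(1),a(1),\dots)$$
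belong to $K$.

For $a\in K$, define the real
$$a^x=\{\langle m,\theta\rangle:\theta\in\Theta_m,\ \theta\equiv_x a(m)\}.$$
Then $a^x=b^x$ if and only if $a\equiv_x b$. Moreover,
$$a^0\text{ is recursive},\qquad a^1\equiv_T a,\qquad a^{x\vee y}\equiv_T a^x\oplus a^y. \tag{3}$$
Our embedding will be $x\mapsto\deg_h(G^x)$ for a suitable $G\in K$.

### 3.2. Conditions

A *condition* is a map $T:K\to K$ such that:

- $Ta\equiv_x Tb\iff a\equiv_x b$, for all $a,b,x$;
- $(Ta)\restriction n$ depends only on $a\restriction n$, for all $n$;
- the induced map on nodes, called the *table* of $T$, is hyp.

Conditions are continuous and injective, and are closed under composition. We identify them with their tables, so their indices form a $\Pi^1_1$ set. Examples are $a\mapsto\sigma^\frown a$, and $a\mapsto c\oplus a$ for hyp $c\in K$. An *$n$-condition* is a condition that leaves the first $n$ coordinates unchanged.

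**Lemma 2 (fusion).** *Let $P(n,S)$ be a $\Pi^1_1$ property. Suppose that for every $n$ and every condition $S$, some $n$-condition $Q$ satisfies $P(n,SQ)$. Then there are conditions $S,S_0,S_1,\dots$ such that $P(n,S_n)$ holds and $S[\sigma]\subseteq S_n[\sigma]$ for all $n$ and all nodes $\sigma$ of length $n$.*

*Proof.* Apply $\Pi^1_1$ uniformization to indices and iterate. This gives a hyp sequence of conditions $S_n$ with $P(n,S_n)$ and $S_{n+1}=S_nQ_{n+1}$, where $Q_{n+1}$ is an $(n+1)$-condition.

For $m\ge n=|\sigma|$ we have $S_m[\sigma]\subseteq S_n[\sigma]$. The latter set is compact, and its points share their first $n$ coordinates. So $Sa=\lim_m S_ma$ exists, $S$ has a hyp table, and $S[\sigma]\subseteq S_n[\sigma]$.

The limit preserves each $\equiv_x$, since these relations are closed. If $a\not\equiv_x b$, choose $n$ with $a\restriction n\not\equiv_x b\restriction n$. No point of $S_n[a\restriction n]$ is $x$-equivalent to a point of $S_n[b\restriction n]$. Hence $Sa\not\equiv_x Sb$. ∎

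**Lemma 3 (continuity).** *Let $\Phi:K\times\omega\to2$ be a partial function with $\Pi^1_1$ graph. Suppose that for every $n$ and every condition $T$, there is a condition $Q$ such that $\Phi(\cdot,n)$ is defined and constant on $TQ(K)$. Then there is a condition $S$ such that, for each $n$, the value $\Phi(Sa,n)$ is defined for all $a$ and depends only on $a\restriction n$.*

*Proof.* Let $P(n,S)$ say that $\Phi(\cdot,n)$ is defined and constant on $S[\sigma]$ for each $\sigma$ of length $n$. We check the hypothesis of Lemma 2.

Given $S$ and one such $\sigma$, apply our assumption to $Ta=S(\sigma^\frown a)$ to obtain $Q$. Then $Q'a=(a\restriction n)^\frown Qa$ is an $n$-condition, and $SQ'[\sigma]\subseteq TQ(K)$. Replace $S$ by $SQ'$ and repeat for the other nodes of length $n$. ∎

**Lemma 4.** *For every hyp $B\subseteq K$ and every condition $T$, there is a condition $Q$ such that $TQ(K)$ is contained in $B$ or disjoint from $B$.*

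*Proof.* If $T^{-1}(B)$ is open, it is empty or contains some $[\sigma]$, and the assertion is immediate.

Now induct on a recursive Borel code for $B$, for all $T$ at once. Basic open sets have been handled, and complementation is trivial. Suppose $B=\bigcup_nB_n$. By induction, Lemma 3 applies to the characteristic function of $\{(a,n):Ta\in B_n\}$. It gives $S$ such that each $(TS)^{-1}(B_n)$ is clopen. Thus $(TS)^{-1}(B)$ is open, and the first observation applies. ∎

A map $F$ on $K$ is *$z$-invariant* if $a\equiv_z b$ implies $Fa=Fb$. It has *kernel* $\equiv_z$ if the converse also holds.

**Lemma 5 (splitting).** *If $F:K\to2^\omega$ is hyp and continuous, then there are a condition $S$ and $z\in L$ such that $FS$ has kernel $\equiv_z$.*

*Proof.* Every map is $1$-invariant. Choose $z$ minimal such that $FT$ is $z$-invariant for some condition $T$, and replace $F$ by $FT$. For every condition $S$, the map $FS$ is now $z$-invariant and is not $w$-invariant for any $w<z$.

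It suffices to apply Lemma 2 to the property
$$P(n,S):\quad FS[\sigma]\cap FS[\tau]=\emptyset\ \text{ for all nodes }\sigma\not\equiv_z\tau\text{ of length }n.$$
We may treat the pairs one at a time, since composing on the right with an $n$-condition preserves disjointness. Fix $S,\sigma,\tau$ and put $H=FS$. Choose $i<n$ such that $\alpha=\sigma(i)$ and $\beta=\tau(i)$ are not $z$-equivalent. Put $w=z\wedge d(\alpha,\beta)$, so that $w<z$.

The map $a\mapsto H(\sigma^\frown a)$ is not $w$-invariant, so it separates some $p\equiv_w q$. Change $p$ into $q$ one coordinate at a time. By continuity, some single change alters the value. We may therefore assume
$$p=\rho^\frown\gamma^\frown r,\qquad q=\rho^\frown\delta^\frown r,\qquad \gamma\equiv_w\delta,$$
where $\rho$ is a node of length $k$ and $r$ is a common tail.

The four points $\alpha,\beta,\gamma,\delta$ lie in $\Theta_{n+k-1}$. The map $\theta\mapsto H(\sigma^\frown\rho^\frown\theta^\frown r)$ on $\Theta_{n+k}$ is constant on $\equiv_z$-classes and separates $\gamma$ from $\delta$. By (1), it separates $f\alpha$ from $f\beta$ for some embedding $f:\Theta_{n+k-1}\to\Theta_{n+k}$.

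One of these two values differs from $H(\tau^\frown\rho^\frown f\beta^\frown r)$. Taking $g$ to be either $f$ or the constant map with value $f\beta$, we obtain
$$H(\sigma^\frown\rho^\frown g\alpha^\frown r)\ne H(\tau^\frown\rho^\frown g\beta^\frown r).$$
By continuity, a finite initial segment $\eta$ of $r$ guarantees this inequality, whatever tails follow it on the two sides. Define
$$Qa=(a\restriction n)^\frown\rho^\frown g(a(i))^\frown\eta^\frown a.$$
This map preserves each $\equiv_x$ because $g$ does, and reflects it because $Qa$ ends with $a$. So $Q$ is an $n$-condition, and $HQ[\sigma]\cap HQ[\tau]=\emptyset$. ∎

### 3.3. The construction

A *requirement* is a triple $(e,x,y)$ with $e\in\omega$ and $y\not\le x$ in $L$. Given a condition $T$, put $F(a,n)=\Psi_e((Ta)^x,n)$. We say that $T$ *meets* the requirement if one of the following holds.

**(I)** For some $n$, there is no condition $R$ such that $F(Ra,n)$ is defined for all $a$.

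**(II)** $F$ is total and $F(a,0)$ is independent of $a$. As a map $K\to2^\omega$, it has kernel $\equiv_z$ for some $z$, and $Fa\ne(Ta)^y$ for all $a$.

Fix an effective coding, by subsets of $\omega$, of pairs consisting of a bit and a table. A point $c\in K$ *records* $(i,Q)$ if $\{m:c(m+1)\ne\theta_1\}$ is the code of $(i,Q)$.

**Lemma 6 (coding).** *Given a condition $T$, a requirement $(e,x,y)$ and a bit $i$, there are a condition $Q$ and a hyp $c\in K$ recording $(i,Q)$ such that*
$$T'a=T(c\oplus Qa)$$
*meets the requirement.*

*Proof.* By (2), all sequences $c\in\{\theta_1,\theta_x\}^\omega$ are $x$-equivalent. Hence the partial function
$$\Phi(a,n)=\Psi_e\big((T(c\oplus a))^x,n\big)$$
is the same for all such $c$. Its graph is $\Pi^1_1$, as we see by taking $c$ constant.

Since $x\ne1$, the letters $\theta_1$ and $\theta_x$ are distinct. We can therefore choose $Q$ and $c(0)$ first, and then fill in the rest of $c$ with these letters to record $(i,Q)$. The resulting $c$ is hyp.

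Suppose there are $Q,n$ such that no condition $R$ makes $\Phi(QRa,n)$ defined for all $a$. Then this $Q$, with $c(0)=\theta_1$, gives (I).

Otherwise, for every $Q,n$, some $R$ makes $a\mapsto\Phi(QRa,n)$ total, and hence hyp. By Lemma 4, a further composition makes it constant. So Lemma 3 gives $Q$ such that $\Phi Q:K\to2^\omega$ is total, hyp and continuous, with constant first bit.

For $\theta\in\{\theta_1,\theta_x\}$, let
$$C_\theta=\{(Tb)^y:b\in K,\ b(0)=\theta\}.$$
These two compact sets are disjoint, since $\theta_1\not\equiv_y\theta_x$. By continuity, there are $\sigma$ and $\theta$ with $\Phi Q[\sigma]\cap C_\theta=\emptyset$. Replace $Q$ by $a\mapsto Q(\sigma^\frown a)$, and set $c(0)=\theta$. Finally, use Lemma 5 to compose $Q$ on the right with a further condition, so that $\Phi Q$ has kernel $\equiv_z$ for some $z$. Since $(T'a)^y\in C_\theta$ for all $a$, (II) holds. ∎

List the requirements recursively, and let $T_0$ be the identity. At stage $s$, use Lemma 6 to meet the $s$th requirement with
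$$T_{s+1}a=T_s(c_s\oplus Q_sa),\qquad\text{where }c_s\text{ records }(\mathcal O(s),Q_s).$$
Always choose the least suitable triple of indices for $Q_s,c_s,T_{s+1}$.

If $a,b$ agree on their first $k$ coordinates, then $c_s\oplus Q_sa$ and $c_s\oplus Q_sb$ agree on at least their first $k+1$. So all points of $T_s(K)$ share their first $s$ coordinates. These nested compact sets therefore intersect in a single point $G$.

### 3.4. Verification

**Claim 1.** $G\equiv_h\mathcal O$.

*Proof.* As a property of indices, (II) is $\Pi^1_1$. Property (I) is built from $\Pi^1_1$ properties by connectives and number quantifiers. The construction is thus arithmetical in $\mathcal O$, and $G\le_h\mathcal O$.

For the converse, put $G_s=T_s^{-1}(G)$. Then
$$G_0=G,\qquad G_s=c_s\oplus Q_sG_{s+1}.$$
From $G_s$ we read $c_s$, and hence $\mathcal O(s)$ and the table of $Q_s$. We also read $b=Q_sG_{s+1}$. To compute $G_{s+1}\restriction n$, search for $m\ge n$ such that all nodes sent by the table to $b\restriction m$ share their first $n$ coordinates. Such an $m$ exists by compactness and the injectivity of $Q_s$. This procedure is uniform in $s$, so $\mathcal O\le_T G$. ∎

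**Claim 2.** *Let $(e,x,y)$ be a requirement. Suppose that for every $n$, the real $G^x$ lies in a hyp set $B_n$ on which $\Psi_e(\cdot,n)$ is defined. Then the requirement is met through (II).*

*Proof.* Suppose $T_s$ meets it through (I), with witness $n$. Choose $e'$ such that $\Psi_{e'}(\cdot,m)$ is the characteristic function of $B_n$ for every $m$. Since $\Psi_{e'}$ is total, $(e',x,y)$ can only be met through (II).

So for large $t$, the truth value of $(T_ta)^x\in B_n$ is independent of $a$. It is true, since $G\in T_t(K)$. But for $t\ge s$ we have $T_t=T_sR$ for some condition $R$, contradicting (I). ∎

**Claim 3.** *If $x\ne1$, then $\omega_1^{G^x}=\omega_1^{\rm CK}$.*

*Proof.* Otherwise some Turing functional $X\mapsto{<^X}$ sends $G^x$ to a well-order of $\omega$ of type $\omega_1^{\rm CK}$. Let $\Psi_e(X,n)=0$ if $<^X$ is a linear order of $\omega$ that is well-ordered below $n$, and let it be undefined otherwise.

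The predecessors of $n$ in $<^{G^x}$ have some recursive order type $\xi_n$. Let $B_n$ be the set of $X$ such that $<^X$ is a linear order of $\omega$ with type $\xi_n$ below $n$. This set is hyp by (H2).

By Claim 2, some $T_s$ meets $(e,x,1)$ through (II). Then $\{<^{(T_sa)^x}:a\in K\}$ is a $\Sigma^1_1$ set of well-orders containing one of type $\omega_1^{\rm CK}$. This contradicts (H2). ∎

Now let $x\ne1$ and $Y\le_hG^x$, and take any $y\not\le x$. By Claim 3 and (H3), $Y=\Psi_e(G^x,\cdot)$ for an everywhere defined $\Psi_e$. Some $T=T_s$ meets $(e,x,y)$, necessarily through (II). Let $F,z$ be as in (II), and write $G=Ta$.

First, $Y=Fa\ne G^y$. Since $Y\le_h G^x$ was arbitrary, $G^y\not\le_hG^x$.

Second, the hyp maps $F$ and $b\mapsto(Tb)^z$ have the same kernel. Therefore
$$\{Y\}=\{Fb:(Tb)^z=G^z\},\qquad \{G^z\}=\{(Tb)^z:Fb=Y\}.$$
These singletons are $\Sigma^1_1(G^z)$ and $\Sigma^1_1(Y)$ respectively, so $Y\equiv_hG^z$. In particular $G^z\le_hG^x$, so $z\le x$.

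Together with (3) and Claim 1, this shows that $x\mapsto\deg_h(G^x)$ is an embedding into $\mathcal D$ that maps $L\setminus\{1\}$ onto a downward closed set. Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1. Models

Consider the statement that the reals are closed under join, Turing reducibility, and iteration of the jump along well-orders of subsets of $\omega$. Fix a finite fragment $\mathrm{ZFC}^*$ of ZFC that proves this statement, proves that every partial order forces it, and proves König's lemma and the basic properties of the forcing relation used below.

A *model* will mean a countable $\omega$-model of $\mathrm{ZFC}^*$, not necessarily well-founded. By reflection, every real belongs to a model.

Let $H$ be a generic filter over a model $M$. A name $\dot Z\in M$ for a real has the value
$$\dot Z^H=\{n:\text{some }q\in H\text{ forces }n\in\dot Z\text{ in }M\}.$$
Write $M[H]$ for the set of these values. It includes the reals of $M$. The truth lemma for second-order arithmetic is proved by induction on formulas, and does not require $M$ to be well-founded. So $M[H]$ satisfies the closure statement above.

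A true well-order is well-ordered in every $\omega$-model containing it, and the jump hierarchy along it is unique. Consequently:

> Both $M\cap2^\omega$ and $M[H]$ are closed under $\oplus$ and downward under $\le_h$.

A *code* for a model is a real consisting of the elementary diagram of a copy with universe $\omega$, together with an enumeration of its reals. The next lemma is the omitting types argument of Gandy, Kreisel and Tait [4] with a complexity bound; compare [6, 7].

**Lemma 7.** *Let $C<_h\mathcal O$, and let $\mathcal Z$ be a finite set of reals $\le_h\mathcal O$. There is a model $M\ni C$, with a code $\le_h\mathcal O$, that omits every $Z\in\mathcal Z$ with $Z\not\le_hC$.*

*Proof.* The codes of models containing $C$ form a nonempty $\Sigma^1_1(C)$ class. Write it as the projection of the set of paths through a $C$-recursive tree. The set of nodes that extend to paths is recursive in $\mathcal O^C$, and so is $\le_h\mathcal O$ by (H4).

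Given such a node, a number $j$, and $Z\not\le_hC$, some path through the node codes a model whose $j$th real differs from $Z$. Otherwise $\{Z\}$ would be $\Sigma^1_1(C)$. A finite part of that path guarantees the difference.

Treat all pairs $(j,Z)$ in turn, each time taking the least extendible proper extension that guarantees the difference. The resulting path is $\le_h\mathcal O$ and codes the required model. ∎

### 4.2. Simultaneous cupping

**Proposition 8.** *Let $\mathcal C$ be a nonempty finite set of reals $<_h\mathcal O$, and let $\mathcal Z$ be a finite set of reals $\le_h\mathcal O$. Let $(X_j,Y_j)_{j<k}$, where $k\ge0$, be pairs of reals $\le_h\mathcal O$ such that*
$$X_j\le_hC\implies Y_j\le_hC\qquad(j<k,\ C\in\mathcal C).$$
*Then there is $G\le_h\mathcal O$ such that, for all $j<k$, $C\in\mathcal C$ and $Z\in\mathcal Z$:*

1. $Y_j\le_TX_j\oplus G$;
2. *if $Z\not\le_hC$, then $Z\not\le_hC\oplus G$;*
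3. $G\not\le_hC$.

*Proof.* By prefixing $0^j1$ to $X_j$, assume that the $X_j$ are distinct. Add them to $\mathcal Z$. For each $C\in\mathcal C$, choose a model $M_C$ by Lemma 7. Below, $M$ is any one of these models. The hypothesis gives
$$X_j\in M\implies Y_j\in M. \tag{4}$$

**The forcing.** An *axiom* is a pair $(\sigma,\tau)$ of finite binary strings. It *breaks* a pair of reals $(X,Y)$ if $\sigma\subset X$ and $\tau\not\subset Y$. A sequence of axioms *keeps* a set $E$ of pairs if none of its terms breaks a member of $E$. A *promise* is a pair of reals $(X,Y)$ such that, for every $j$, if $X=X_j$ then $Y=Y_j$.

Let $\mathbb P$ consist of the pairs $(s,E)$, where the *stem* $s$ is a finite sequence of axioms and $E$ is a finite set of promises. The extensions of $(s,E)$ are the pairs $(s^\frown t,E')$ such that $E'\supseteq E$ and $t$ keeps $E$.

Let $\mathbb P_M$ be the suborder of pairs with $E\subseteq M$. It belongs to $M$: by (4), it is definable there from the finitely many pairs $(X_j,Y_j)$ with $X_j\in M$.

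**Lemma 9 (compactness).** *Let $E$ be a finite set of promises. Let $\mathcal S\in M$ be a set of finite sequences of axioms, none of which keeps $E$. Then there is a finite set of promises $E^*\subseteq M$ such that no member of $\mathcal S$ keeps $E^*$.*

*Proof.* Write $E=\{\pi_1,\dots,\pi_r\}$. We choose closed sets $N_i\ni\pi_i$ such that every point of $N_i$ lying in $M$ is a promise.

If $\pi_i\in M$, take $N_i=\{\pi_i\}$. Otherwise, by (4), the first coordinate of $\pi_i$ differs from every $X_j\in M$. Take a clopen neighborhood $N_i$ on which this remains true.

Consider the tuples in $\prod_iN_i$ that no member of $\mathcal S$ keeps. Each member of $\mathcal S$ imposes a clopen restriction, so these tuples form a $\Pi^0_1$ class relative to a real in $M$. The class is nonempty, since it contains $(\pi_1,\dots,\pi_r)$. By König's lemma in $M$, it has a member in $M$. Let $E^*$ be the set of entries of that member. ∎

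For $p=(s,E)\in\mathbb P$, put $p_M=(s,E\cap M)$. The map $p\mapsto p_M$ preserves order. Call $q=(s^\frown t,E')\in\mathbb P_M$ *available at $p$* if $q\le p_M$ and $t$ keeps $E$. In that case $p'=(s^\frown t,E\cup E')$ extends $p$, and $p'_M=q$.

Each of the following four tasks can be performed from any $p=(s,E)$.

**(a) Meet a dense set.** *Every dense $D\subseteq\mathbb P_M$ in $M$ has a member available at $p$.*

Let $\mathcal S\in M$ consist of those $t$ such that some extension of $p_M$ in $D$ has stem $s^\frown t$. If no member of $D$ is available, then no member of $\mathcal S$ keeps $E$. Take $E^*$ from Lemma 9. Then $(s,(E\cap M)\cup E^*)$ has no extension in $D$, a contradiction.

**(b) Avoid a real.** *If $Z\notin M$ and $\dot Z\in M$ is a $\mathbb P_M$-name for a real, then some $q$ available at $p$ forces $\dot Z(n)=1-Z(n)$ for some $n$.*

Suppose not. Let $\mathcal S\in M$ consist of the sequences $t_0{}^\frown t_1$ for which two extensions of $p_M$, with stems $s^\frown t_0$ and $s^\frown t_1$, force opposite values of some $\dot Z(n)$. No such sequence keeps $E$. If one did, both extensions would be available, and one of them would disagree with $Z$.

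Take $E^*$ from Lemma 9 and put $q=(s,(E\cap M)\cup E^*)$. No two extensions of $q$ force opposite values of any $\dot Z(n)$, so $q$ decides every $\dot Z(n)$. The decided values form a real in $M$, which must differ from $Z$. But $q$ is available at $p$, a contradiction.

**(c) Code.** *For each $j$ and all large $n$, the axiom $(X_j\restriction n,Y_j\restriction n)$ can be appended to $s$.*

Take $n$ large enough to distinguish $X_j$ from every other first coordinate occurring in $E$. A promise with first coordinate $X_j$ has second coordinate $Y_j$, so it is not broken either.

**(d) Leave the model.** *The stem can be lengthened to disagree with any given infinite sequence of axioms in $M$.*

The axioms $(\sigma,\emptyset)$ break nothing, so there are infinitely many choices for the next term.

**The construction.** Start from $p_0=(\emptyset,\{(X_j,Y_j):j<k\})$. Build $p_0\ge p_1\ge\cdots$ by performing in turn all instances of (a), (b) and (d), for all the models $M$ and all $Z\in\mathcal Z\setminus M$. Interleave (c) for each $j$ with arbitrarily large $n$. Let $G$ be the union of the stems, coded as a real.

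Every promise used is one of the initial pairs or lies in one of the models, so the $p_i$ can be named by integers. All relations used in the construction, including forcing in the models, are arithmetical in the join of the model codes, the $X_j,Y_j$, and the members of $\mathcal Z$. This finite join is $\le_h\mathcal O$. Taking least witnesses at each step therefore gives $G\le_h\mathcal O$.

To compute $Y_j(n)$ from $X_j\oplus G$, search $G$ for an axiom $(\sigma,\tau)$ with $\sigma\subset X_j$ and $|\tau|>n$, and output $\tau(n)$. The search ends by (c). The answer is correct because $G$ keeps the initial promises. This proves conclusion 1.

For $M=M_C$, the sequence $(p_i)_M$ generates an $M$-generic filter $H$, by (a). The set $M[H]$ contains $C$ and $G$, and hence every real $\le_hC\oplus G$. By (b), it omits every $Z\in\mathcal Z$ with $Z\not\le_hC$. This proves conclusion 2. Finally, (d) gives $G\notin M_C$, which proves conclusion 3. ∎

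### 4.3. Extending the embedding

Let $V$ be a finite almost end extension of $U$. Let the reals $A_u$, for $u\in U$, represent a given embedding into $\mathcal D$. Put $I=U\setminus\{1\}$.

**Step 1: the order.** We add reals $A_w\le_h\mathcal O$ for $w\in V\setminus U$, one at a time. If $W\supseteq U$ is the set of elements treated so far, put
$$B_v=\bigoplus\{A_w:w\in W,\ w\le v\}\qquad(v\in V).$$
We maintain
$$A_w\le_hB_v\iff w\le v\qquad(w\in W,\ v\in V). \tag{5}$$
This holds for $W=U$, because then $B_v\equiv_hA_u$ for the largest $u\in U$ below $v$. Taking $w=1$ in (5) shows that $B_v<_h\mathcal O$ for $v\ne1$.

To add an element $w$, apply Proposition 8 with no pairs, with $\mathcal C=\{B_v:v\ne1\}$, and with $\mathcal Z=\{A_t:t\in W\}$. Let $A_w$ be the resulting real. Conclusions 2 and 3 preserve (5).

When $W=V$, we have
$$B_w\le_hB_v\iff w\le v. \tag{6}$$
Also $B_u\equiv_hA_u$ for all $u\in U$. For $u\in I$, this holds because no new element lies below $u$. For $u=1$, it holds because all the reals are $\le_h\mathcal O$.

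**Step 2: the joins.** Apply Proposition 8 with $\mathcal C=\{B_v:v\ne1\}$, with $\mathcal Z=\{B_v:v\in V\}$, and with the pairs
$$(B_v\oplus B_w,\ B_{v\vee w})\qquad(v,w\in V).$$
Its hypothesis holds by (6): if $B_v\oplus B_w\le_hB_t$, then $v\vee w\le t$, so $B_{v\vee w}\le_h B_t$. Using the resulting $G$, define
$$h(v)=\begin{cases}\deg_h(B_v)&\text{if }v\in I,\\ \deg_h(B_v\oplus G)&\text{if }v\notin I.\end{cases}$$

Since $G\le_h\mathcal O$, this map takes values in $\mathcal D$ and extends the given embedding. It preserves order because $I$ is downward closed.

If $w\not\le v$, then $v\ne1$, and (6) and conclusion 2 give $B_w\not\le_hB_v\oplus G$. So $h(w)\not\le h(v)$.

Joins of two elements of $I$ are preserved because $h$ extends the given embedding. If $v\notin I$ or $w\notin I$, conclusion 1 gives
$$h(v)\vee h(w)=\deg_h(B_v\oplus B_w\oplus G)\ge\deg_h(B_{v\vee w}\oplus G)=h(v\vee w).$$
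The reverse inequality holds because $h$ preserves order. So $h$ is an embedding. This proves Theorem B and completes the proof of the Main Theorem. ∎

## References

1. J. S. Barnes, The $\Sigma_2$ theory of $\mathscr D_h(\le_h\mathcal O)$ as an uppersemilattice with least and greatest element is decidable, *Computability* 10 (2021), 305–325; arXiv:1704.06347.
2. J. S. Barnes, On the decidability of the $\Sigma_2$ theories of the arithmetic and hyperarithmetic degrees as uppersemilattices, *J. Symbolic Logic* 82 (2017); arXiv:1606.07392.
3. R. M. Friedberg, A criterion for completeness of degrees of unsolvability, *J. Symbolic Logic* 22 (1957).
4. R. O. Gandy, G. Kreisel and W. W. Tait, Set existence, *Bull. Acad. Polon. Sci.* 8 (1960).
5. R. O. Gandy and G. E. Sacks, A minimal hyperdegree, *Fund. Math.* 61 (1967).
6. L. Harrington, R. A. Shore and T. A. Slaman, $\Sigma^1_1$ in every real in a $\Sigma^1_1$ class of reals is $\Sigma^1_1$, in *Computability and Complexity*, Springer, 2017.
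7. H. R. Jananthan and S. G. Simpson, Turing degrees of hyperjumps, arXiv:2101.08818.
8. C. G. Jockusch and T. A. Slaman, On the $\Sigma_2$-theory of the upper semilattice of Turing degrees, *J. Symbolic Logic* 58 (1993).
9. B. Jónsson, On the representation of lattices, *Math. Scand.* 1 (1953).
10. B. Kjos-Hanssen, Local initial segments of the Turing degrees, *Bull. Symbolic Logic* 9 (2003); arXiv:1408.3158.
11. B. Kjos-Hanssen and R. A. Shore, Lattice initial segments of the hyperdegrees, *J. Symbolic Logic* 75 (2010), 103–130.
12. M. Lerman, *Degrees of Unsolvability*, Springer, 1983.
13. M. Lerman and R. A. Shore, Decidability and invariant classes for degree structures, *Trans. Amer. Math. Soc.* 310 (1988).
14. P. Pudlák, A new proof of the congruence lattice representation theorem, *Algebra Universalis* 6 (1976).
15. J. Reimann and T. A. Slaman, Effective randomness for continuous measures, arXiv:1808.10102.
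16. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
17. R. A. Shore and T. A. Slaman, Defining the Turing jump, *Math. Res. Lett.* 6 (1999).
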